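# Solving every duel from approximate best responses: the optimal guarantee and oracle complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Immorlica, Kalai, Lucier, Moitra, Postlewaite and Tennenholtz showed how to solve two-player duels that have a small bilinear representation, and how to turn approximate best responses into approximate minmax strategies. We give a reduction that needs no bilinear representation, works for any number of players, and accepts both multiplicative and additive oracle errors. Its guarantee is the best possible for every number of players and every oracle quality. For two players we also determine the oracle complexity: it is Θ(δ⁻² log m) for accuracy δ and m possible cost values. As an application, we find the exact approximation threshold of the facility location duel.

## 1. Setting, previous work and results

### Duels

A duel has a finite set Ω of scenarios, a distribution p on Ω, and a set X of strategies. Strategy x has a *level* x(ω) ∈ [m] = {0,…,m−1} in scenario ω, where m ≥ 2 and higher is better. We identify x with its vector of levels.

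This is the model of [1] with the order of costs reversed. Costs with b bits give m = 2^b, so m may be exponentially large.

There are r ≥ 2 players, and we write k = r−1. The players choose strategies simultaneously, and then ω ∼ p is drawn. The highest level wins, with ties broken uniformly. The case r = 2 is the duel of [1].

For a distribution ν on [m], a level y and s ∈ [0,1], put

$$F_\nu(y,s)=\nu(\{u<y\})+s\,\nu(y),\qquad \Phi_y(\nu)=\int_0^1F_\nu(y,s)^k\,ds .$$

Regarding s as a uniform tie-breaker shows that Φ_y(ν) is the probability that level y wins against k independent levels drawn from ν.

For a mixed strategy σ, let σ_ω be the law of x(ω) when x ∼ σ. The *beatability* of σ is

$$\beta(\sigma)=\max_{x\in X}\ \mathbb E_\omega\,\Phi_{x(\omega)}(\sigma_\omega).$$

If everyone plays σ, everyone earns 1/r. So β(σ) ≥ 1/r, with equality exactly when σ is a symmetric Nash equilibrium. For r = 2, σ guarantees payoff 1−β(σ) against every opponent.

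### Oracles

A *query* is a family g of nondecreasing functions g_ω : [m] → [0,1]. Write g(x) = E_ω g_ω(x(ω)). This is the probability that x beats one opponent whose half-integer level in scenario ω has distribution function g_ω. As in [1, §2.3], that opponent need not be feasible.

For 0 ≤ ε < α ≤ 1, an *(α,ε)-oracle* answers a query g with some x ∈ X satisfying

$$g(x)\ge\alpha\max_{x'\in X}g(x')-\varepsilon .$$

An algorithm knows Ω, p and m, and learns about X only through the oracle. It must output a distribution on X.

### Previous work

**Exact algorithms.** The main result of [1] solves two-player bilinear duels whose polytopes have polynomially many facets and admit efficient rounding. Ahmadinejad et al. [2] extended this to polytopes with a separation or linear optimization oracle.

**Additive error.** Lemma 2 of [1] turns oracle error ε into minmax error ε^{1/3} times a polynomial in the dimension. The method of Juditsky and Nemirovski [3] loses only O(ε)+δ. It uses O(δ⁻²) calls, with a constant that depends on the geometry of the problem.

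**Multiplicative error.** Hellerstein, Lidbetter and Pirutinsky [4] preserve the oracle's factor when one player has polynomially many strategies. When both players have exponentially many, self-play with the α-regret algorithm of Kakade, Kalai and Ligett [5] gives β ≤ 1/(2α)+δ in a bilinear duel. This is vacuous for α ≤ 1/2.

**Lower bounds.** Giang-Tran and Shafiee [6] prove an Ω(δ⁻²) bound for saddle-point methods based on linear optimization oracles. Charikar, Ramakrishnan and Wang [7] study approximate maximal lotteries, which are the approximate minmax strategies of duels. They show that support Θ(δ⁻²) is sufficient and sometimes necessary, with no dependence on m.

**More players or more levels.** Symmetric equilibria of r-player duels are the stable (r−1)-lotteries of social choice [8]. For Colonel Blotto, a particular duel, there are two-player approximation schemes for binary budgets [9] and continuous budgets [10]. Bichler and Ghosh [11] solve the symmetric r-player game with unary budgets in time polynomial in the input length and log(1/δ).

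### Results

Define

$$c_r(\alpha,\varepsilon)=\frac{\varepsilon}{\alpha}+\frac{1-(1-\alpha+\varepsilon)^r}{\alpha r}.$$

**Theorem 1 (reduction).** Let 0 < δ ≤ 1. Given an (α,ε)-oracle for any r-player duel, a deterministic algorithm finds σ with

$$\beta(\sigma)\le(1+\delta)\,c_r(\alpha,\varepsilon).$$

It makes O(r log r · δ⁻² log(mr/δ)) calls, and O(δ⁻² log m) calls when r = 2. Each g_ω it queries has O(r/δ) steps. For rational α, ε, δ, its remaining running time is |Ω| times a polynomial in r, log m, 1/δ and the bit length of these parameters.

Since c_r(1,0) = 1/r, an exact oracle for responding to *one* opponent yields approximate Nash equilibria for any number of players. For r = 2, the strategy guarantees payoff at least (α−ε)²/(2α) − δ.

**Theorem 2 (the guarantee is optimal).** Fix r, α, ε and ζ > 0. No algorithm, with any number of calls, achieves β(σ) ≤ c_r(α,ε) − ζ with probability greater than 1/2 for every duel and every (α,ε)-oracle.

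**Theorem 3 (the number of calls is optimal).** Let r = 2, m ≥ 9 and 0 < δ ≤ 1/103. Suppose a randomized algorithm achieves β(σ) ≤ 1/2+δ with probability at least 1/2, for every duel with m levels and every exact oracle. Then it makes Ω(δ⁻² log m) calls in the worst case. This holds even if queries need not be monotone.

To my knowledge, the following are new:

- the optimal guarantee c_r(α,ε);
- an r-player reduction whose number of calls is nearly linear in r and logarithmic in m;
- the tight lower bound, whose factor log m cannot come from a support-size argument, by [7].

The special case r = 2, α = 1 of Theorem 1 is essentially obtainable from the techniques of [3] and [10].

Section 5 gives applications. Section 6 extends the multiplicative guarantee to the arbitrary, possibly asymmetric, bilinear games of [1].

**Credit for techniques.** Responding to auxiliary infeasible opponents appears in [3]. Multiplicative weights on each battlefield, stored as step functions, appear in [10]. The convexity of Φ is used in [8, 11]. Our weight update is Prod with one learning rate per expert [12], applied in the manner of Blackwell approachability.

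## 2. Proof of Theorem 1

We run one learner in each scenario. Its experts are tangent planes of the convex functions Φ_y. The main step is to turn a mixture of experts into a query that is safe whatever level the oracle returns.

### 2.1 Constants

For Δ ∈ [0,α], let

$$C(\Delta)=\int_0^1\min\{1,\,1-\alpha t+\Delta\}^k\,dt=\frac\Delta\alpha+\frac{1-(1-\alpha+\Delta)^r}{\alpha r}.$$

The derivative C′(Δ) = (1−(1−α+Δ)^k)/α is decreasing, so C is concave. Put c = C(ε) = c_r(α,ε) and M = C′(ε) > 0. Then

$$C(\Delta)-M\Delta\le c-M\varepsilon,\qquad M\varepsilon\le c,\qquad M\le rc,\qquad c\ge 1/r.\tag{1}$$

The first inequality is concavity, and the second follows from it at Δ = 0. The third follows from the closed forms. The fourth holds because the integrand is at least (1−t)^k.

### 2.2 A safe query

A *test* is a pair (y,ℓ), where y ∈ [m], the function ℓ : [m] → ℝ is nonincreasing, and E_{u∼ν} ℓ(u) ≤ Φ_y(ν) for every distribution ν on [m].

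**Lemma 4.** Let π be a finitely supported distribution on tests. Put

$$L(u)=\mathbb E_\pi\,\ell(u),\qquad f(u)=\min\{M,\ L(0)-L(u)\}.$$

Then f : [m] → [0,M] is nondecreasing, f(0) = 0, and for every u ∈ [m],

$$\mathbb E_{(y,\ell)\sim\pi}\big[\ell(u)+f(u)-\alpha f(y)\big]\le c-M\varepsilon .$$

*Proof.* The properties of f are immediate. Let w be the law of y under π. Since L(u)+f(u) ≤ L(0), it suffices to bound L(0) − αE_w f.

Let S = {u : L(0)−L(u) > M} and Δ = αw(S). Define a distribution ν as follows. Draw y ∼ w. If y ∉ S, output y with probability α. In all other cases output 0.

Since f = M on S and f = L(0)−L off S,

$$\mathbb E_\nu L=L(0)-\alpha\sum_{y\notin S}w(y)f(y)=L(0)-\alpha\,\mathbb E_w f+M\Delta.\tag{2}$$

For every z we have ν({u ≥ z}) ≥ αw({u ≥ z}) − Δ. Combining the cases z = y and z = y+1 with weights 1−s and s gives

$$F_\nu(y,s)\le\min\{1,\ 1-\alpha(1-F_w(y,s))+\Delta\}.$$

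When y ∼ w and s is uniform, F_w(y,s) is uniform on [0,1]. By the definition of a test,

$$\mathbb E_\nu L\le\mathbb E_{y\sim w}\Phi_y(\nu)\le C(\Delta).$$

By (2) and (1), L(0) − αE_w f ≤ C(Δ) − MΔ ≤ c − Mε. ∎

### 2.3 The algorithm

Set

$$\kappa=\delta/100,\qquad \lambda=\lceil2\log_2r\rceil,\qquad \Lambda=r\lambda,\qquad d=c-M\varepsilon+\kappa c .$$

By (1), 0 ≤ d ≤ 2c. Let T be the least positive integer with T ≥ Λκ⁻² ln N, where N = m(T+1)² if r > 2 and N = m if r = 2. This T satisfies the bounds in Theorem 1.

An *expert* is a triple e = (y,i,j) with y ∈ [m] and integers 0 ≤ i ≤ j ≤ T. For such an expert put θ(s) = ((1−s)i+sj)/T. Let χ_u(s) equal 1, s or 0 according as u < y, u = y or u > y. With 0⁰ = 1, define

$$\ell_e(u)=\int_0^1\big[\theta^k+k\theta^{k-1}(\chi_u-\theta)\big]ds,\qquad \varphi_e=\int_0^1\theta^k\,ds,$$

$$b_e=\max\{\varphi_e,2c\},\qquad \eta_e=\frac{\kappa}{\Lambda b_e}.$$

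The function ℓ_e is nonincreasing, and E_{u∼ν} χ_u(s) = F_ν(y,s). Convexity of z ↦ z^k therefore shows that (y,ℓ_e) is a test.

Each scenario keeps its own weights, starting from W_1(e) = 1. We omit ω when discussing a single scenario. For t = 1,…,T:

1. In each scenario, apply Lemma 4 to the distribution π_t(e) ∝ η_e W_t(e). Round the values of the resulting f down to multiples of κc, obtaining f_t.
2. Query the oracle with g_ω = f_{t,ω}/M. Let x_t be its answer.
3. In each scenario, put u_t = x_t(ω). For each e = (y,i,j), set

$$\rho_t(e)=\ell_e(u_t)+f_t(u_t)-\alpha f_t(y)-d,\qquad W_{t+1}(e)=W_t(e)\big(1+\eta_e\rho_t(e)\big).$$

Output the uniform distribution σ on x_1,…,x_T.

### 2.4 Analysis in one scenario

A bar denotes an average over t = 1,…,T. By (1),

$$\rho_t(e)\ge-(k-1)\varphi_e-M-2c\ge-2rb_e\ge-\Lambda b_e.$$

Thus η_e ρ_t(e) ≥ −κ, and all weights stay positive.

Rounding increases the left side of Lemma 4 by at most κc. Hence E_{π_t} ρ_t ≤ 0, which says that the total weight never increases.

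It follows that W_{T+1}(e) ≤ N for every e. For r > 2 this holds because there are at most N experts. For r = 2, neither ℓ_e nor b_e = 2c depends on (i,j). All experts with the same y then have equal weight, so each weight is at most m.

Using ln(1+z) ≥ z−z² for z ≥ −1/2, we get

$$\overline{\rho(e)}\le\frac{\ln N}{\eta_eT}+\eta_e\overline{\rho(e)^2}\le\kappa b_e+\eta_e\overline{\rho(e)^2}.\tag{3}$$

Fix a level y. Choose the expert e = (y,i,j) with i = #{t : u_t < y} and j = #{t : u_t ≤ y}. For this expert θ(s) = F_{σ_ω}(y,s). So the average of ℓ_e(u_t) equals

$$\varphi:=\varphi_e=\Phi_y(\sigma_\omega).$$

Write b = b_e. The next estimate gives the nearly linear dependence on r.

**Lemma 5.** For this expert, the average of ℓ_e(u_t)² is at most (1+4kλ)b².

*Proof.* We first show that for θ ∈ [0,1],

$$k\theta^{2k-1}(1-\theta)\le\lambda(\theta^k+2/r)^2.\tag{4}$$

If k(1−θ) ≤ λθ, the left side is at most λθ^{2k}. Otherwise θ < (1+λ/k)⁻¹. The binomial probability kθ^{k−1}(1−θ) is at most 1, so the left side is at most

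$$\theta^k\le(1+\lambda/k)^{-k}\le2^{-\min\{k,\lambda\}}\le4/r^2.$$

This proves (4).

Now take t uniformly at random. The variable χ_{u_t}(s) lies in [0,1] and has mean θ(s), so its variance is at most θ(s)(1−θ(s)). By Minkowski's inequality and (4), the standard deviation of ℓ_e(u_t) is at most

$$\int_0^1k\theta^{k-1}\sqrt{\theta(1-\theta)}\,ds\le\sqrt{k\lambda}\,(\varphi+2/r)\le2\sqrt{k\lambda}\,b .$$

Its mean is φ ∈ [0,b], and the lemma follows. ∎

Let A be the average of f_t(u_t), and B the average of αf_t(y). We have d ≤ b and 0 ≤ f_t ≤ M ≤ Λb/4. Since ρ_t is a sum of four terms,

$$\overline{\rho(e)^2}\le4\big[(2+4k\lambda)b^2+M(A+B)\big]\le16\Lambda b^2+\Lambda b(A+B).$$

Substituting in (3) gives φ+A−B−d ≤ 17κb+κ(A+B). As b ≤ φ+2c, every level y satisfies

$$(1-17\kappa)\,\Phi_y(\sigma_\omega)+(1-\kappa)A-(1+\kappa)B\le c-M\varepsilon+35\kappa c.\tag{5}$$

The quantity A does not depend on y, and B = 0 when y = 0. So (5) also gives A ≤ 2c.

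### 2.5 Averaging over scenarios

Fix x ∈ X and apply (5) in each scenario with y = x(ω). The oracle guarantee, multiplied by M and averaged over t, says that

$$\mathbb E_\omega B\le\mathbb E_\omega A+M\varepsilon.$$

Therefore

$$(1-17\kappa)\,\mathbb E_\omega\Phi_{x(\omega)}(\sigma_\omega)\le c+35\kappa c+2\kappa\,\mathbb E_\omega A+\kappa M\varepsilon\le(1+40\kappa)c .$$

For δ ≤ 1 we have (1+0.4δ)/(1−0.17δ) ≤ 1+δ. Hence β(σ) ≤ (1+δ)c.

### 2.6 Running time

Each f_t is monotone and has at most M/(κc) ≤ r/κ jumps. The quantity ρ_t(y,i,j) depends on y only through f_t(y) and the sign of y−u_t. The rate η_e does not depend on y.

After t rounds, [m] therefore splits into at most 1+t(2+r/κ) intervals, on each of which the weights depend only on (i,j). We store one weight for each interval and each pair (i,j).

To evaluate L(u), split the intervals at u and sum over intervals and pairs. The jumps of the next query are then found by binary search on u.

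Because of the rounding in step 1, each factor 1+η_eρ_t(e) is a rational of polynomial bit length, with a bound independent of t. Each weight is a product of at most T such factors. All the arithmetic can thus be done exactly in polynomial time. This proves Theorem 1. ∎

**Remark.** The dependence on r is optimal up to logarithms for algorithms that mix oracle answers. Take ⌊r/2⌋ equally likely scenarios, and let the strategies be the indicator vectors of single scenarios. Any strategy missing from the support of σ earns at least 2/r against σ.

## 3. Proof of Theorem 2

Let Ω = [m]×[m] with the uniform distribution, and put q = ⌊εm/α⌋. For a ∈ [m], define y_a(i,j) = (i+a) mod m. For J ⊆ [m] of size ⌈αm⌉, define

$$z_{a,J}(i,j)=\begin{cases}y_a(i,j)&\text{if }j\in J\text{ and }y_a(i,j)<m-q,\\0&\text{otherwise.}\end{cases}$$

Let Y be the set of all y_a, and Z the set of all z_{a,J}. For any query g and a uniformly random J,

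$$\mathbb E_J\,g(z_{a,J})\ge\alpha\big(g(y_a)-q/m\big)\ge\alpha g(y_a)-\varepsilon .$$

So exact maximization over Z is an (α,ε)-oracle both for X = Z and for X = Z ∪ Y. An algorithm has the same output distribution in the two duels. To succeed in the first, it must output σ supported on Z. We show that every such σ fails in the second when m is large.

For random ω, the level z(ω) has the same law ν for every z ∈ Z. Hence E_ω σ_ω = ν. For fixed ω and uniform a, the level y_a(ω) is uniform on [m]. Averaging over a and using convexity of Φ_y gives

$$\beta(\sigma)\ge\frac1m\sum_{y}\mathbb E_\omega\Phi_y(\sigma_\omega)\ge\frac1m\sum_y\int_0^1F_\nu(y,s)^k\,ds .$$

Substitute t = 1−(y+s)/m. For fixed t ∈ (0,1), the quantity 1−F_ν(y,s) tends to max{0, αt−ε} as m → ∞. By bounded convergence, the right side tends to C(ε) = c_r(α,ε).

For large m, the algorithm therefore cannot succeed with probability greater than 1/2 in both duels. ∎

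## 4. Proof of Theorem 3

We build a random sequence of strategies in which the last beats all the others. Yet, given the past, all future strategies have the same distribution. (Such sequences are called conditionally identically distributed [13].) An exact oracle will then be able to reveal just one of them per call.

### 4.1 Three levels

Fix an integer K ≥ 1 and put γ = 1/(51√K).

**Lemma 6.** There are random variables ξ_1,…,ξ_{K+1}, each uniform on {0,1,2}, such that:

- (a) given ξ_1,…,ξ_{t−1}, all ξ_s with s ≥ t have the same law;
- (b) E sgn(ξ_{K+1}−ξ_t) ≥ γ for every t ≤ K.

*Proof.* Let ν_1 be uniform. At step t draw ξ_t ∼ ν_t. Call the step *active* if every entry of ν_t is at least 1/6. At an active step put

$$\nu_{t+1}=\nu_t+\frac{\gamma}{\nu_t(\xi_t)}\big(\mathbf e_{\xi_t+1}-\mathbf e_{\xi_t-1}\big),$$

where the **e**_a are unit vectors with indices mod 3. At an inactive step put ν_{t+1} = ν_t. Since 6γ < 1/6, every ν_t is a distribution.

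The expected increment at an active step is γΣ_a(**e**_{a+1}−**e**_{a−1}) = 0. So (ν_t) is a martingale. This gives (a) and the uniform marginals.

The expected squared norm of an active increment is 2γ²Σ_a 1/ν_t(a) ≤ 36γ². Hence E‖ν_{K+1}−ν_1‖² ≤ 36Kγ². If some step is inactive, the process stays frozen from then on, and ‖ν_{K+1}−ν_1‖² > 1/36. By Markov's inequality, this has probability at most 1296Kγ² < 1/2.

Given a past for which step t is active,

$$\Pr[\xi_t=a,\ \xi_{K+1}=a']=\nu_t(a)\nu_t(a')+\gamma\big(\mathbf 1[a'\equiv a+1]-\mathbf 1[a'\equiv a-1]\big).$$

The conditional mean of sgn(ξ_{K+1}−ξ_t) is then 2γ. At an inactive step it is 0. This proves (b). ∎

### 4.2 Many levels

Put Q = ⌊log₃ m⌋−1 ≥ 1 and T = KQ.

**Lemma 7.** There are random levels U_1,…,U_{T+1} ∈ [m] such that:

- (a) given U_1,…,U_{t−1}, all U_s with s ≥ t have the same law;
- (b) E sgn(U_{T+1}−U_t) ≥ γ for every t ≤ T;
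- (c) given U_1,…,U_T, no value of U_{T+1} has probability above 1/3.

*Proof.* Take independent copies ξ¹,…,ξ^Q of the process in Lemma 6, and put D_h = ξ^h_{K+1}. We write levels with Q+1 ternary digits, most significant first. For t = (h−1)K+i with 1 ≤ i ≤ K and 1 ≤ h ≤ Q, let

$$U_t=(D_1,\dots,D_{h-1},\ \xi^h_i,\ *,\dots,*),\qquad U_{T+1}=(D_1,\dots,D_Q,\ *).$$

Each ∗ is a fresh uniform digit. Property (c) is immediate.

For (a), condition on U_1,…,U_{t−1} and also on D_1,…,D_{h−1}. Every U_s with s ≥ t begins with D_1,…,D_{h−1}. By Lemma 6(a), the law of its h-th digit does not depend on s. Its later digits are uniform and independent, both of each other and of that digit. Averaging out the extra conditioning gives (a).

For (b), note that U_t and U_{T+1} share their first h−1 digits. Their digits after position h form two independent uniform strings, which are also independent of ξ^h. Hence

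$$\mathbb E\,\mathrm{sgn}(U_{T+1}-U_t)=\mathbb E\,\mathrm{sgn}(D_h-\xi_i^h)\ge\gamma.\qquad∎$$

### 4.3 The hard duel

Choose K = ⌊(103δ)⁻²⌋. Then γ/2 > δ and T = Ω(δ⁻² log m).

Take n equally likely scenarios. All o(1) terms below refer to n → ∞ with m and δ fixed. An independent copy of Lemma 7 in each scenario gives vectors Z_1,…,Z_{T+1} ∈ [m]^n.

Put R = ⌈n^{2/3}⌉ and R_t = (T+1−t)R. Let X_t ⊆ [m]^n be the Hamming ball of radius R_t around Z_t, and let

$$X=X_1\cup\dots\cup X_{T+1}.$$

In particular X_{T+1} = {Z_{T+1}}. The oracle finds the first ball that contains a maximizer of the query over X. It returns the lexicographically first maximizer in that ball.

Fix an algorithm that makes at most T calls, and fix its random bits. Consider a *restricted run*, in which call j is answered by applying the same rule to X_1 ∪ … ∪ X_j. In this run, query j is a function of Z_1,…,Z_{j−1}, and the output σ is a function of Z_1,…,Z_T.

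**The restricted run equals the true run with probability 1−o(1).** Condition on Z_1,…,Z_{j−1}, and let g be query j of the restricted run. For s ≥ j and τ ≥ 0, define

$$H_s(\tau)=\#\{\omega:\ \max_u g_\omega(u)-g_\omega(Z_s(\omega))>\tau\}.$$

The best point of X_s is obtained from Z_s by repairing the R_s largest of these deficits. Thus

$$n\max_{x\in X_s}g(x)=\sum_\omega\max_u g_\omega(u)-\int_0^\infty\big(H_s(\tau)-R_s\big)_+\,d\tau.\tag{6}$$

Each H_s(τ) is a sum of n conditionally independent indicators. By Lemma 7(a), its conditional mean does not depend on s. The deficits take at most nm possible values, all determined by g, so only nm values of τ need checking.

Apply Hoeffding's inequality and a union bound over j, s and τ. Every such count is within R/2 of its conditional mean, except with probability at most

$$2T(T+1)\,nm\,e^{-R^2/(2n)}=o(1).$$

Outside that event, for all s > j and all τ,

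$$H_j(\tau)-R_j\le H_s(\tau)+R-R_j\le H_s(\tau)-R_s .$$

By (6), no later ball contains a better answer to query j than X_j does. So the two runs agree.

**The restricted run fails with probability 1−o(1).** By Lemma 7(b) and the law of large numbers, with probability 1−o(1) the strategy Z_{T+1} earns at least 1/2+γ/2−o(1) against each Z_t with t ≤ T. Changing at most TR coordinates changes a payoff by at most TR/n = o(1). So the same bound holds against every point of X_1 ∪ … ∪ X_T.

By Lemma 7(c), the expected mass that σ puts on Z_{T+1} is at most 3⁻ⁿ. Hence, with probability 1−o(1), either σ is not supported on X, or

$$\beta(\sigma)\ge\tfrac12+\tfrac\gamma2-o(1)>\tfrac12+\delta.$$

These estimates are uniform in the algorithm's random bits. Averaging gives a fixed duel on which the algorithm succeeds with probability o(1). ∎

## 5. Applications

In the *facility location duel*, the scenarios are customers, with given distances to a set of sites. Each player opens h sites. A random customer goes to the player with the nearest open site.

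**Corollary 8.** Let

$$c^*=\frac{1-e^{-r}}{(1-1/e)\,r}.$$

In the r-player facility location duel, a strategy with β ≤ (1+δ)c* can be found in time polynomial in the input length, r and 1/δ. For fixed r and ζ > 0, no polynomial-time algorithm always lists a mixed strategy with β ≤ c*−ζ, unless P = NP.

For two players, the best efficiently attainable guarantee is therefore (1−1/e)/2 ≈ 0.316. The α-regret bound in Section 1 gives about 0.209.

*Proof.* A query asks us to maximize Σ_ω p(ω) max_{s∈S} a_{ωs} over sets S of h sites, for some a_{ωs} ≥ 0. This objective is monotone and submodular. The greedy algorithm is an (α,0)-oracle with α = 1−(1−1/h)^h ≥ 1−1/e [14]. Since c_r(α,0) decreases in α, Theorem 1 gives the algorithm.

For hardness we use Feige's theorem [15]. For every ζ′ > 0, it is NP-hard to distinguish set systems in which h sets cover everything from those in which any h sets cover at most a 1−1/e+ζ′ fraction.

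Let the elements be equally likely customers and let the sets be sites. The distance is 1 for membership and 3 otherwise. Suppose a full cover exists, and let q_ω be the probability that σ covers ω. The full cover earns E_ω ψ(q_ω) against σ, where

$$\psi(q)=\int_0^1(1-qt)^k\,dt.$$

The function ψ is convex, decreasing and k-Lipschitz, and ψ(1−1/e) = c*. So β(σ) ≤ c*−ζ forces E_ω q_ω ≥ 1−1/e+ζ/k. Some strategy in the support of σ covers at least this fraction. Inspecting the support solves Feige's problem with ζ′ = ζ/(2k). ∎

**Corollary 9.** In each of the following r-player games, a strategy with β ≤ (1+δ)/r can be found deterministically in time polynomial in the input length, r and 1/δ:

- the compression duel of [1];
- Colonel Blotto with common battlefield values and a common integer budget written in binary.

*Proof.* In both games a query is a multiple-choice knapsack problem, which has an FPTAS [16].

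For compression, choose one depth for each item subject to Kraft's inequality, as in [1]. For Blotto, choose on each battlefield the left endpoint of one of the O(r/δ) steps of the query, subject to the budget. Leftover troops can be placed anywhere.

Apply Theorem 1 with α = 1−δ/3, ε = 0 and accuracy δ/3. The result follows from c_r(α,0) ≤ 1/(αr) and (1+δ/3)/(1−δ/3) ≤ 1+δ. ∎

The first item extends [1] from two players to any number. The second improves the dependence on the budget in [11] from polynomial to polylogarithmic, at the cost of polynomial dependence on 1/δ.

The assumption that the players share one strategy set cannot be dropped for r ≥ 3 unless PPAD problems are solvable in polynomial time. Three-player Blotto with unequal unary budgets has efficient exact oracles, but is PPAD-complete at inverse-polynomial accuracy [11].

## 6. Arbitrary two-player bilinear games

Let player 1 have a bilinear payoff v, and let player 2 have payoff v′ = 1−v. Their feasible sets are convex sets P ⊆ E and P′ ⊆ E′. Here E and E′ are compact convex sets onto which we can project, such as the boxes used in [1]. Let D be the diameter of E×E′, and let Γ bound ‖∇v‖ on this set.

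**Proposition 10.** Suppose each player has an oracle that, against any point of the opponent's enclosing set, returns a feasible strategy earning at least α times the best feasible payoff, minus ε. Then O(1+D²Γ²/δ²) calls yield two feasible strategies whose guaranteed payoffs sum to at least α−2ε−δ.

For α = 1 this is the bound of [3].

*Proof.* In round t, choose (w_t,w′_t) ∈ E×E′. Let x_t be player 1's answer to w′_t, and let x′_t be player 2's answer to w_t. Make the choices by online gradient ascent on the affine rewards

$$G_t(z,z')=v(z,x'_t)+v'(x_t,z')-\alpha v(z,w'_t)-\alpha v'(w_t,z').$$

The average regret after T rounds is O(DΓ/√T) [17], which is at most δ for the stated number of rounds.

Put a_t = v(x_t,w′_t)+v′(w_t,x′_t). Since v+v′ = 1, we have G_t(w_t,w′_t) = 2−α−a_t. For (z,z′) ∈ P×P′, the oracle guarantees give

$$G_t(z,z')\ge v(z,x'_t)+v'(x_t,z')-a_t-2\varepsilon.$$

Average over t and apply the regret bound. The terms a_t cancel, so the average answers satisfy

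$$v(z,\bar x')+v'(\bar x,z')\le2-\alpha+2\varepsilon+\delta .$$

Equivalently, v(x̄,z′)+v′(z,x̄′) ≥ α−2ε−δ for all feasible z and z′. ∎
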